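\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,float,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{What Do Sign and Ranking Restrictions Identify in Large Structural VARs?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Large VARs with many sign and ranking restrictions are used in the
hope that more variables and restrictions will pin down the structural shocks.
We prove that, under broad conditions, the standard Bayesian procedure does the
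opposite. Even with correct restrictions and infinite data, as the number of
variables $n$ grows the identified shocks become uncorrelated with the true ones
and their variance shares tend to zero. In economies with a few pervasive
shocks, the identified set shrinks to a line segment with the truth at one end,
and the posterior collapses to the other end. It recovers the shape of the
impulse responses but scales them by a factor of exact order $n^{-1/6}$. We give
two procedures that are consistent. For a recent 35-variable VAR, the reported
acceptance rate alone bounds the average correlation between identified and true
shocks by 0.57.
\end{abstract}

\section{Introduction}

Structural vector autoregressions (SVARs) turn a forecasting model into
statements about the causes of economic fluctuations. Building one requires a
choice of variables and a choice of identifying restrictions. On the first,
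practice has moved toward systems with dozens of series, following Ba\'nbura,
Giannone and Reichlin (2010). On the second, it has moved toward the sign
restrictions of Faust (1998), Canova and De Nicol\'o (2002) and Uhlig (2005),
and the ranking restrictions of Amir-Ahmadi and Drautzburg (2021). The two
choices appear to reinforce each other, since each new variable brings new
restrictions.

Until recently the obstacle was computation, because the accept-reject algorithm
of Rubio-Ram\'irez, Waggoner and Zha (2010) stalls in large systems. Chan,
Matthes and Yu (2025) accelerate it by searching over permutations and sign
changes of the shocks, and identify 8 shocks in a 35-variable VAR. Arias et al.\
(2026), Lanne, Luoto and Rybarczyk (2026) and Read and Zhu (2026) develop Markov
chain samplers for tightly restricted models. These methods are built around a
uniform prior on the rotation matrix. They leave open the question that
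motivates large systems: does the posterior approach the true shocks as
variables and restrictions are added?

We show that under broad conditions it does not, and we determine what it does
instead. Our first result is a finite-$n$ bound for any VAR, with restrictions
at any horizons, within or across shocks. If each restricted response is a
non-negligible part of its variable's total response, then the correlation
between identified and true shocks tends to zero for any subexponential number
of restrictions. So does every variance share of the identified shocks. If
responses arbitrarily close to zero are also signed, with bounded density near
zero, the same holds for $o(n^{3/2})$ restrictions, and the exponent $3/2$ is
sharp. Our second result is that the credible bands become narrow, around a
center that ignores the restrictions on all other shocks. Third, when a few
pervasive shocks drive the economy, we characterize the identified set and the
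posterior. Relative impulse responses are consistent, while
one-standard-deviation responses are attenuated at the exact rate $n^{-1/6}$.
Fourth, we give a prior and a quadratic program that recover the true shocks.

The key idea is that sign restrictions say little about strength. Take a small
multiple of the true shock and add noise spread evenly over all other shocks.
The noise moves each response by only about $n^{-1/2}$, so the mixture still has
the right signs. Such mixtures carry far more prior mass than any neighborhood
of the truth. The stronger the true shock is, the smaller the multiple that
suffices.

Our paper contributes to the debate on the uniform prior. The closest
antecedents are Baumeister and Hamilton (2015) and Wolf (2020). The former show
that the prior remains influential in long samples and that, before restrictions
are imposed, its marginals concentrate near zero as $n$ grows. The latter shows
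in small models that mixtures of other shocks can masquerade as the shock of
interest. Giacomini and Kitagawa (2021) develop prior-robust inference, Arias,
Rubio-Ram\'irez and Waggoner (2025) justify the prior by uniformity over the
identified set, and Inoue and Kilian (2024) find that it matters little when
identification is tight. These analyses hold $n$ fixed when restrictions are
imposed. To our knowledge, ours is the first asymptotic theory for the
restricted posterior in which variables and restrictions grow together.

The paper also relates to sign restrictions in factor models (Amir-Ahmadi and
Uhlig, 2015; Korobilis, 2022; Chan, Eisenstat and Yu, 2022). There only the
factors are rotated, which excludes by assumption the mixtures that drive our
results. Our consistent prior is a Bayesian relative of the maximum variance
share idea of Faust (1998) and Uhlig (2004); see also Volpicella (2022).
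Technically, we adapt the shifted small-ball method for Gaussian measures
(Kuelbs, Li and Linde, 1994) to orthonormal frames and combine it with a
standard change-of-measure inequality.

Section~\ref{s:id} sets up the problem and gives the results for general VARs.
Section~\ref{s:factor} treats economies with pervasive shocks, and
Section~\ref{s:fix} gives the consistent procedures. Section~\ref{s:app} turns
to the 35-variable VAR, and Section~\ref{s:end} concludes. All proofs are in
Appendix~A.

\section{Identification of Structural Shocks in Large Systems}\label{s:id}

In this section we define the standard posterior, bound how far it can move
toward the truth, and locate it. Consider the $n$-variable VAR
\[
y_t=a_0+A_1y_{t-1}+\dots+A_py_{t-p}+u_t,\qquad u_t=B_0v_t,\qquad
v_t\sim N(0,I_n),
\]
with $B_0$ nonsingular and $\Sigma=B_0B_0'$. Let $\theta$ collect the
reduced-form parameters, and let $\Psi_h$ be the moving-average coefficients,
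with $\Psi_0=I_n$. Fix $L$ with $LL'=\Sigma$. A candidate for $m$ shocks is an
element $Q=(q_1,\dots,q_m)$ of $\V_{n,m}$, the set of $n\times m$ matrices with
orthonormal columns. The $j$-th shock is $q_j'L^{-1}u_t$, and its impulse
responses are $f_{j,h}=\Psi_hLq_j\in\R^n$. The shocks given by unit vectors $q$
and $w$ have correlation $q'w$.

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the
operator norm, and $x_-=\max(-x,0)$. The letters $c$ and $C$ denote positive
constants that do not depend on $n$ and may change from line to line.

Given $\theta$, sign and ranking restrictions at any horizons are linear
inequalities
\[
\sum_{j=1}^m c_{ij}'q_j\ge0,\qquad i=1,\dots,R,
\]
which we scale so that $\sum_j|c_{ij}|=1$. Let $I_j=\{i:c_{ij}\neq0\}$. When
restriction $i$ involves a single shock, we write $c_i$ for its unit vector. A
matrix $Q$ is \emph{admissible} if it satisfies all restrictions.

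Draw $\theta$ from a reduced-form posterior $\pi$ and, independently, $Q$
uniformly from $\V_{n,m}$. Let $\alpha$ be the probability that $Q$ is
admissible. The standard posterior $\Pi$ is the law of $(\theta,Q)$ given that
event. The choice of $L$ is immaterial. We say that $\theta$ is \emph{known} if
$\pi$ is a point mass at the true value, which corresponds to an infinite
sample.

\subsection{Collapse of the Posterior}

Let $Q^\circ=(q_1^\circ,\dots,q_m^\circ)$ satisfy the restrictions strictly. The
leading case is that of the true shocks. Its \emph{margins} are
\[
\mu_i=\sum_jc_{ij}'q_j^\circ>0,\qquad \mu_*=\min_i\mu_i .
\]
For a sign restriction on impact, $\mu_i^2$ is the share of the variable's
one-step forecast error variance that is due to the shock. Put
$\ell(x)=-\log P(|Z|\le x)$ for $Z\sim N(0,1)$, and define
\[
\kappa(Q^\circ)=\min_{0<t\le\sqrt n/2}\Big\{1+t^2+m\log\frac{8\sqrt n}{t\mu_*}
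+\max_j\sum_{i\in I_j}\ell(t\mu_i/8)\Big\}.
\]
Here $t^2$ is the cost, in log prior probability, of loading $t/\sqrt n$ on the
true shock. The sum is the cost of keeping the noise from reversing any sign.

\begin{theorem}\label{t:collapse}
Let $n\ge8m$. Suppose that for each $\theta$ in a set of $\pi$-probability
$\pi_0>0$ there is a $Q^\circ$ with $\kappa(Q^\circ)\le\bar\kappa$. If
$\bar\kappa\le n/2$, then $\alpha\ge\pi_0e^{-m\bar\kappa}$. In all cases, for
every matrix $M=M(\theta)$ with $0\preceq M\preceq I_n$ and $\tr M\le d$,
\[
\E_\Pi\Big[\frac1m\sum_{j=1}^mq_j'Mq_j\Big]\le
\frac{4\bar\kappa+4m^{-1}\log(1/\pi_0)+2d}{n-m}.
\]
\end{theorem}

Two choices of $M$ matter most. With $M=Q^\circ Q^{\circ\prime}$, the quantity
$q_j'Mq_j$ is the $R^2$ from regressing identified shock $j$ on the $m$ true
shocks. Also, the share of shock $j$ in the forecast error variance of any
variable at any horizon equals $q_j'Mq_j$ for some $M\succeq0$ with trace one.
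Estimation uncertainty enters only through $\log(1/\pi_0)$.

\begin{corollary}\label{c:rates}
Let $\theta$ be known and let $Q^\circ$ be the truth. Let $S$ be the posterior
mean of the $R^2$ above, or of any variance share, averaged over the $m$ shocks.
\begin{enumerate}
\item[(a)] Always $S\le C\{\mu_*^{-2}\log(2R)+m\log n\}/n$.
\item[(b)] Suppose $\mu_*\ge n^{-C_0}$ and
$\#\{i\in I_j:\mu_i\le s\}\le C_0(Rs+\log n)$ for all $j$ and $s>0$. Then
$S\le C\{R^{2/3}+(m+\log n)\log n\}/n$.
\end{enumerate}
\end{corollary}

For instance, suppose a shock explains half of the one-step forecast error
variance of every variable, and all $n$ impact signs are imposed correctly. The
posterior mean of each variance share is then $O(\log n/n)$, and equal-tailed
credible intervals eventually exclude the truth for every variable. Moderate
changes of prior do not help. If the log density of a prior relative to the
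uniform one has range $b$, the proof gives the same bound with
$\bar\kappa+b/m$ in place of $\bar\kappa$. Thus no reweighting with $b=o(n)$
prevents the collapse.

Part (b) gives collapse for $R=o(n^{3/2})$ and $m=o(n/\log n)$. The exponent
cannot be raised.

\begin{example}
Let $m=1$, $q^\circ=e_1$ and $\mu_i=i/(2R)$, with $2n\le R\le n^2$. For
$l=2,\dots,n$, let restrictions $2l-3$ and $2l-2$ have
$c_i=\mu_ie_1\pm(1-\mu_i^2)^{1/2}e_l$, one with each sign. The conditions of (b)
hold. Every admissible $q$ has $e_1'q\ge0$ and $|e_l'q|\le2n/R$ for $l\ge2$. So
the admissible set shrinks to the truth when $R/n^{3/2}\to\infty$.
\end{example}

\subsection{Joint versus Separate Identification}

One reason to identify several shocks together is that orthogonality lets the
restrictions on one shock discipline the others (Canova and Paustian, 2011). In
large systems this channel disappears to first order.

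Suppose each restriction involves one shock, and let
$\K_j=\{g\in\R^n:c_i'g\ge0\text{ for all }i\in I_j\}$. Let $\gamma$ denote
standard Gaussian measure, and let $z_j$ be the mean of $\gamma$ conditioned on
$\K_j$. This vector depends only on the restrictions on shock $j$. Let
$\omega\in(0,1]$ be such that for each $j$ some unit vector $\bar q_j$ has
$c_i'\bar q_j\ge\omega$ for all $i\in I_j$. One can always take $\omega=\mu_*$.
Put
\[
k=\log n-\sum_j\log\gamma(\K_j),\qquad \eps=\omega^{-1}\sqrt{(\log n)/n}.
\]

\begin{theorem}\label{t:decouple}
Let $\theta$ be known, $m$ fixed, $R\le n^{C_0}$ and $\eps\to0$. For large $n$
we have $k\le C\eps^2n$, $|z_j|^2\le2k$ and
\[
\Big|\log\alpha-\sum_j\log\gamma(\K_j)\Big|\le C(1+\eps k).
\]
Moreover, for every $j$, every unit vector $w$ and every $x>0$,
\[
\Pi\big(|\sqrt n\,w'q_j-w'z_j|>x\big)\le Ce^{C\eps k-x^2/8}+C/n .
\]
\end{theorem}

Every standardized impulse response has the form $w'q_j$. Its posterior is
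therefore centered at $w'z_j/\sqrt n$ whether shock $j$ is identified alone or
with others. The spread is $O(\sqrt{(1+\eps k)/n})$, which is negligible on the
scale $\sqrt{k/n}$. If the margins are bounded away from zero, then
$\eps k\to0$ and all bands have width $O(n^{-1/2})$. Narrow bands in a large
SVAR are thus not evidence of sharp identification.

\section{Economies with a Few Pervasive Shocks}\label{s:factor}

Next, we ask what the restrictions do reveal in the setting that motivates large
VARs. We use an approximate factor structure in the sense of Chamberlain and
Rothschild (1983). The first $r\ge m$ shocks are pervasive, and $r$ is fixed.

Take $L=B_0=(\Lambda,\Xi)$, where $\Lambda$ has $r$ columns, so that
$q_j^\circ=e_j$. Write $q_j=(x^j;y^j)$ and $c_i=(\lambda_i;\xi_i)$, with first
blocks in $\R^r$. Then $\rho_j=x^j_j$ is the correlation between identified and
true shock $j$. The true responses are $f^\circ_{j,h}=\Psi_h\Lambda e_j$.

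\begin{assumption}\label{a:factor}
There are constants $c_0,C_0>0$ and a fixed horizon $\bar h$ such that the
following hold for each $j\le m$.
\begin{enumerate}
\item $\Lambda'\Lambda\succeq c_0nI_r$. For $0\le h\le\bar h$,
$\|\Psi_h\Lambda\|\le C_0\sqrt n$ and $\|\Psi_h\Xi\|\le C_0$.
\item Each restriction involves one shock, $R\le C_0n$, and the matrix with rows
$\xi_i'$, $i\in I_j$, has operator norm at most $C_0$.
\item $\mu_*\ge n^{-C_0}$, and $\#\{i\in I_j:\mu_i\le s\}\le C_0(ns+\log n)$ for
all $s>0$.
\item For all $s\in[n^{-1/2},1]$ and $w\in\R^r$ with $w_j=0$, at least $c_0ns$
restrictions $i\in I_j$ satisfy $\mu_i\le s$, $\lambda_i'w\le-c_0|w|$ and
$|\xi_i|\ge c_0$.
\end{enumerate}
\end{assumption}

Conditions 1 and 2 say that the remaining shocks are weak, although they may
affect many variables. Conditions 3 and 4 say that the margins have a positive,
bounded density near zero, and that adding any other pervasive shock reverses
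some signs. This is a favorable case for sign restrictions.

\begin{example}\label{e:iid}
Let $u_{i,t}=v_{i,t}$ for $i\le r$, and
$u_{i,t}=\beta_i'(v_{1,t},\dots,v_{r,t})'+\sigma v_{i,t}$ for $i>r$. The
$\beta_i$ are independent $N(0,I_r)$ vectors and $\sigma>0$ is fixed. The
researcher imposes the true sign of the impact of each of the first $m$ shocks
on each variable $i>r$. Assumption~\ref{a:factor} holds with $\bar h=0$, with
probability tending to one.
\end{example}

\begin{theorem}\label{t:factor}
Let $\theta$ be known, let Assumption~\ref{a:factor} hold, and let $n$ be large.
\begin{enumerate}
\item[(a)] The set of $(x^1,\dots,x^m)$ arising from admissible $Q$ is within
Hausdorff distance $Cn^{-1/3}$ of $\{(t_1e_1,\dots,t_me_m):t\in[0,1]^m\}$.
\item[(b)] We have $\exp(-Cn^{2/3})\le\alpha\le\exp(-cn^{2/3})$. With posterior
probability at least $1-\exp(-cn^{2/3})$, for all $j\le m$ and $h\le\bar h$,
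\[
cn^{-1/6}\le\rho_j\le Cn^{-1/6},\qquad
\frac1{\sqrt n}\Big|\frac{f_{j,h}}{\rho_j}-f^\circ_{j,h}\Big|\le Cn^{-1/3}.
\]
\item[(c)] In Example~\ref{e:iid}, with $\Phi$ the standard normal distribution
function,
\[
n^{1/6}\rho_j\to\Big(-\sigma\sqrt{2/\pi}\int_0^\infty\log\Phi(x)\,dx\Big)^{1/3}
\approx0.725\,\sigma^{1/3}
\]
in probability, jointly over the loadings and the posterior.
\end{enumerate}
\end{theorem}

In other words, the restrictions succeed in separating the pervasive shocks from
one another, but they do not separate them from noise. The truth is at $t_j=1$,
and the posterior moves toward $t_j=0$. The identified shock behaves like a weak
but asymptotically valid instrument for the true one (cf.\ Stock and Watson,
2018). The factor $\rho_j$ is common to all variables and horizons. It cancels
when responses are normalized by a cross-sectional average response that is
bounded away from zero. Such relative responses are consistent in mean square
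across variables. Responses to a one-standard-deviation shock, variance
decompositions and the shock series itself are not.

The acceptance probability in (b) also shows that the search of Chan, Matthes
and Yu (2025) needs more than polynomial time here, since it raises that
probability by a factor of at most $(2n)^m$.

\section{Two Consistent Procedures}\label{s:fix}

By Theorem~\ref{t:factor}(a), the truth is close to the strongest shock with the
right signs. We now give two ways to select that shock. Neither requires
knowledge of $r$. Both depend on units of measurement, so the variables should
be on comparable scales, as in Assumption~\ref{a:factor}.

The first keeps the restrictions and replaces the uniform prior by one with
density proportional to
\begin{equation}\label{e:prior}
\exp\Big(\sqrt n\,\log n\sum_{j=1}^m|Lq_j|^2\Big).
\end{equation}

The second allows for estimation error. Write a shock as $a'u_t$, so that
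$q=L'a$. The restrictions on shock $j$ then read $\Gamma_ja\ge0$, where
$\Gamma_j$ has rows $c_i'L'$ and depends only on $\theta$. For a positive sign
on variable $l$ at horizon $h$, the row is
$e_l'\Psi_h\Sigma/(e_l'\Psi_h\Sigma\Psi_h'e_l)^{1/2}$.

\begin{algorithm}[H]
\caption{The most diversified shock with nearly the right signs.}\label{alg}
\begin{enumerate}
\item Take estimates $\hat\Sigma$ and $\hat\Gamma_j$ and a tolerance $\eta$.
\item Let $\hat a$ minimize $n|a|^2+|(\hat\Gamma_ja)_-|^2/(n\eta^2)$ subject to
$\mathbf 1'\hat\Gamma_ja=n$.
\item Return $a_j=\hat a/(\hat a'\hat\Sigma\hat a)^{1/2}$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{t:fix}
Let Assumption~\ref{a:factor} hold and let $n$ be large.
\begin{enumerate}
\item[(a)] Let $\theta$ be known and use the prior \eqref{e:prior}. With
posterior probability at least $1-e^{-n}$, for all $j\le m$ and $h\le\bar h$,
\[
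\rho_j\ge1-Cn^{-1/2},\qquad n^{-1/2}|f_{j,h}-f^\circ_{j,h}|\le Cn^{-1/2}.
\]
\item[(b)] Suppose $\|\hat\Sigma-\Sigma\|\le n\eta$ and
$\|\hat\Gamma_j-\Gamma_j\|\le n\eta$, where $1/n\le\eta\to0$. Then
Algorithm~\ref{alg} gives $|L'a_j-q_j^\circ|\le C(n^{-1/2}+\eta^{2/3})$.
\end{enumerate}
\end{theorem}

Step 2 is a convex quadratic program. The left side in (b) is the standard
deviation of the difference between estimated and true shocks. If the entries of
$\hat\Sigma$ and $\hat\Gamma_j$ have mean squared error $O(1/T)$ in a sample of
size $T$, the hypothesis holds with probability tending to one for
$\eta=\max(1/n,T^{-1/2}\log T)$, whatever the ratio $n/T$. The estimated shocks
are orthogonal and admissible only asymptotically.

\section{Implications for a 35-Variable VAR}\label{s:app}

The constants above are too large to be informative at $n=35$. However, the
inequality behind Theorem~\ref{t:collapse} can be applied to an observed
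acceptance rate, with no assumption on the economy. Let
$\bar a=m^{-1}\sum_{j=1}^m\sqrt{n-j}$.

\begin{corollary}\label{c:obs}
For any unit vectors $w_1(\theta),\dots,w_m(\theta)$,
\[
\E_\Pi\Big[\frac1m\sum_jw_j'q_j\Big]\le\frac{\sqrt{2K/m}}{\bar a},
\qquad K=\log(1/\alpha).
\]
If a search over signed permutations of the columns of a uniform orthogonal
matrix accepts with probability $\tilde\alpha$, the bound holds with
$K=\log\{2^mn!/((n-m)!\,\tilde\alpha)\}$, both under $\Pi$ and for the output of
the search.
\end{corollary}

Table~\ref{tab} evaluates the bound at the acceptance rates reported by Chan,
Matthes and Yu (2025). We have not re-estimated their models.

\begin{table}[H]\centering
\caption{Upper bounds on the average correlation with the true shocks.}
\label{tab}
\begin{tabular}{cclccc}\hline\hline
$n$&$m$&Sampler&Candidates per draw&$K$&Bound\\\hline
15&5&accept-reject&$3.6\times10^6$&15.10&0.72\\
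35&8&permutation search&557&39.45&0.57\\\hline\hline
\end{tabular}
\end{table}

Whatever the true shocks are, the eight shocks in the larger model have an
average posterior correlation of at most 0.57 with them. A scheme reaching 0.9
would require the permutation search to draw more than $10^{28}$ candidates per
acceptance. The authors also find that moving from 15 to 35 variables gives
responses that are similar in shape, smaller in size and more tightly bounded.
This is the pattern described by Theorems~\ref{t:decouple} and~\ref{t:factor}.

\section{Concluding Remarks and Future Research}\label{s:end}

Adding variables and sign restrictions can reveal the shape of impulse
responses. Under the uniform prior, it also drives their size and the explained
variance to zero. Users of large SVARs should report relative responses, or
state explicitly that the shocks of interest are strong.

Theorems~\ref{t:decouple}, \ref{t:factor} and \ref{t:fix}(a) take the reduced
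form as known and $m$ as fixed. It would be useful to extend them to joint
limits in $n$ and $T$, and to obtain confidence bands for Algorithm~\ref{alg}.
Zero restrictions and external instruments are not covered by our results.

\section*{Appendix A: Proofs}

We use four standard facts.
\begin{enumerate}
\item[(F1)] For a centered Gaussian vector,
$P(|Z_i|\le x_i\text{ for all }i)\ge\prod_iP(|Z_i|\le x_i)$
(\v Sid\'ak, 1967).
\item[(F2)] Under $\gamma$, or $\gamma$ conditioned on a convex set of positive
measure, a 1-Lipschitz $F$ satisfies $P(F-\E F>x)\le e^{-x^2/2}$. For $q$
uniform on the sphere and $|w|=1$, $P(|w'q|>x)\le2e^{-nx^2/2}$ (Ledoux, 2001).
\item[(F3)] Let $Q$ be uniform on $\V_{n,m}$, with $m\le d\le n-m$. Its top
$d\times m$ block $X$ has density proportional to
$\det(I-X'X)^{(n-d-m-1)/2}$ on $\|X\|<1$. The other rows equal
$U(I-X'X)^{1/2}$, with $U$ uniform on $\V_{n-d,m}$ and independent of $X$
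(Eaton, 1989, Ch.~7).
\item[(F4)] An $n\times m$ standard Gaussian matrix factors as $G=QW$, with $Q$
uniform and $W$ independent and upper triangular, where
$W_{jj}\sim\chi_{n-j+1}$ and $W_{lj}\sim N(0,1)$ for $l<j$ (Muirhead, 1982).
With probability at least $1-2e^{-x^2/2}$, its singular values are within
$\sqrt m+x$ of $\sqrt n$ (Davidson and Szarek, 2001).
\end{enumerate}

\begin{lemma}\label{l:info}
Let $P$ be a law of $(\theta,Q)$ with density at most $e^K$ relative to
$\pi\otimes\mathrm{uniform}$. For $M$ as in Theorem~\ref{t:collapse} and $w_j$
as in Corollary~\ref{c:obs},
\[
\E_P\frac1m\sum_jq_j'Mq_j\le\frac{4K/m+2d}{n-m},\qquad
\E_P\frac1m\sum_jw_j'q_j\le\frac{\sqrt{2K/m}}{\bar a}.
\]
\end{lemma}
\begin{proof}
Write $G=QW$, and let $O$ be an independent uniform $m\times m$ permutation
matrix. Then $GO=(QO)(O'WO)$ is Gaussian, and $QO$ is uniform and independent of
$O'WO$. Thus $\E[GO\mid QO]=aQO$ with $a=m^{-1}\sum_j\E\chi_{n-j+1}$. Since
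$\chi$ variables have variance at most one, $a\ge\bar a\ge\sqrt{n-m}$. For
$F(\theta,\cdot)$ convex, two uses of Jensen's inequality give
\[
\E_PF(\theta,aQ)\le K+\log\E e^{F(\theta,G)},
\]
where on the right $\theta\sim\pi$ and $G$ is independent. For
$F=\tr(G'MG)/4$, given $\theta$ the expectation is
$\det(I-M/2)^{-m/2}\le e^{md/2}$. For $F=t\sum_jw_j'Ge_j$ it is $e^{mt^2/2}$,
and we take $t=\sqrt{2K/m}$.
\end{proof}

\begin{lemma}\label{l:slab}
Let $U=(U_1,\dots,U_m)$ be uniform on $\V_{N,m}$, with $N-m+1\ge3n/4$. Let
$|b_{ij}|\le1$ and $x_i>0$, and suppose
$\mathcal L=\max_j\sum_{i\in I_j}\ell(x_i)\le n/2-1$. With probability at least
$e^{-m(\mathcal L+1)}$, $|b_{ij}'U_j|\le4x_i/\sqrt n$ for all $j$ and
$i\in I_j$.
\end{lemma}
\begin{proof}
Given the earlier columns, $U_j=g/|g|$ with $g$ standard Gaussian on a subspace
of dimension at least $3n/4$. By (F1), $|b_{ij}'g|\le x_i$ for all $i\in I_j$
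with probability at least $e^{-\mathcal L}$. Also
\[
P(|g|^2\le n/16)\le e^{n/4}\E e^{-4|g|^2}\le e^{n/4}9^{-3n/8}\le e^{-n/2}.
\]
So column $j$ satisfies its inequalities with conditional probability at least
$e^{-\mathcal L}-e^{-n/2}\ge e^{-\mathcal L-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:collapse}]
If $\bar\kappa>n/2$, the bound exceeds one. Otherwise fix $\theta$ in the given
set and choose coordinates with $Q^\circ=(I_m;0)$. Let $t$ attain the minimum in
$\kappa(Q^\circ)$, and put $\tau=t/\sqrt n\le1/2$ and $\delta=\tau\mu_*/8$. Use
(F3) with $d=m$.

The density of $X$ is largest at zero, so its value there is at least the
reciprocal volume of the unit operator-norm ball. On the event
$\|X-\tau I\|\le\delta$ we have $\|X\|\le9\tau/8$, and hence
\[
\det(I-X'X)^{(n-2m-1)/2}\ge(1-81\tau^2/64)^{mn/2}\ge e^{-mt^2}.
\]
This event therefore has probability at least $\delta^{m^2}e^{-mt^2}$. On it,
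\[
\|(I-X'X)^{1/2}-\sqrt{1-\tau^2}\,I\|\le
\frac{\delta(2\tau+\delta)}{\sqrt{1-\tau^2}}\le2\delta .
\]
So $Q$ is within $3\delta$, in operator norm, of $(\tau I;\sqrt{1-\tau^2}\,U)$.

Apply Lemma~\ref{l:slab} with $x_i=t\mu_i/8$, taking $b_{ij}$ to be the lower
block of $c_{ij}/|c_{ij}|$. Its event is independent of $X$. When both events
hold,
\[
\sum_jc_{ij}'q_j\ge\tau\mu_i-\tau\mu_i/2-3\delta>0\quad\text{for all }i.
\]
The product of the two probabilities is at least $e^{-m\kappa(Q^\circ)}$, which
gives $\alpha\ge\pi_0e^{-m\bar\kappa}$. Now apply Lemma~\ref{l:info} with
$K=\log(1/\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rates}]
Both claims are trivial if $n<8m$ or if the $t$ chosen below exceeds
$\sqrt n/2$. For (a) take $t=8\mu_*^{-1}\sqrt{2\log(2R)}$. Since
$P(|Z|>x)\le e^{-x^2/2}$, each $\ell(t\mu_i/8)$ is at most $1/R$, and the
logarithm in $\kappa$ is at most $\log n$.

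For (b), integration by parts against the counting function of the margins
gives, for $t\ge1$,
\begin{equation}\label{e:sum}
\sum_{i\in I_j}\ell(t\mu_i/8)\le\frac{8C_0R}{t}\int_0^\infty\ell(x)\,dx
+C_0\,\ell(t\mu_*/8)\log n\le C\Big(\frac Rt+\log^2n\Big).
\end{equation}
Take $t=R^{1/3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:obs}]
The first claim is Lemma~\ref{l:info}. The search returns one of
$N=2^mn!/(n-m)!$ signed selections of columns. Each selection is uniform on
$\V_{n,m}$ and independent of $\theta$. By a union bound,
$\tilde\alpha\le N\alpha$ and the output has density at most $N/\tilde\alpha$.
Apply Lemma~\ref{l:info} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decouple}]
Let $\K=\prod_j\K_j$, let $\nu$ be $\gamma$ conditioned on $\K$, and put
$\Delta=(\bar q_1,\dots,\bar q_m)/\omega$. We write $G=(g_1,\dots,g_m)$.

\emph{Preliminaries.} Let $t=\omega^{-1}\sqrt{2\log(2R)}$. The symmetric set
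$\{g:|c_i'g|\le t\omega,\ i\in I_j\}$ has Gaussian measure at least $1/2$. Its
shift by $t\bar q_j$ lies in $\K_j$ and, by symmetry and Jensen's inequality,
has measure at least $e^{-t^2/2}/2$. Hence $k\le C\eps^2n$. Jensen's inequality
also gives $s|z_j|\le-\log\gamma(\K_j)+s^2/2$ for all $s>0$, so
$\sum_j|z_j|^2\le2k$.

\emph{Lower bound.} Choose coordinates whose first $2m$ axes span a space
containing all $z_j$ and $\bar q_j$, and split $G=(X;Y)$ accordingly. Let
$\bar c_i$ be the lower block of $c_i$, and identify $\Delta$ with its top
block. Under $\nu$, $Y$ has mean zero. Let $\mathcal E$ be the event
\[
|X|\le C\sqrt k,\qquad\max_i|Y'\bar c_i|\le C\sqrt{\log n},\qquad
\|Y'Y/n-I\|\le C\sqrt{k/n}.
\]
For $C$ large, $\nu(\mathcal E)\ge1/2$. This follows from (F2) for the first two
conditions, and from (F4) and $\nu\le e^k\gamma$ for the third.

Put $\delta=C_1\sqrt{k(\log n)/n}$, so that $\delta|\Delta|=O(\eps\sqrt k)$. Set
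$\tilde X=X+\delta\Delta$ and $U=Y(Y'Y)^{-1/2}$, and define
\[
Q=\big(\tilde X/\sqrt n;\ U(I-\tilde X'\tilde X/n)^{1/2}\big).
\]
On $\mathcal E$, $\sqrt n\,Q=(\tilde X;Y(I+E))$ with $\|E\|\le C\sqrt{k/n}$. For
large $n$ this constant does not depend on $C_1$. So on $\K\cap\mathcal E$, for
$i\in I_j$,
\[
\sqrt n\,c_i'q_j\ge c_i'g_j+\delta-C\sqrt{k(\log n)/n}\ge0
\]
once $C_1$ is large. Thus $Q$ is admissible.

Under $\gamma$, $U$ is uniform. By (F3), $\sqrt n$ times the top block of a
uniform frame has density $p_n(X)\propto\det(I-X'X/n)^{(n-3m-1)/2}$. This
function is at most $e^{-|X|^2/4}$, so its integral is bounded. Hence
$p_n(X)\ge c\exp(-|X|^2/2-|X|^4/n)$ for $|X|^2\le n/2$. On $\mathcal E$ the
ratio of $p_n(X+\delta\Delta)$ to the Gaussian density at $X$ is therefore at
least $ce^{-C\eps k}$, using $k^2/n\le C\eps^2k$. Integrating over
$\K\cap\mathcal E$ gives
\begin{equation}\label{e:low}
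\alpha\ge ce^{-C\eps k}\gamma(\K).
\end{equation}

\emph{Upper bound.} Now let $Q$ be uniform and $G=QW$ as in (F4). Let
$\mathcal G$ be the event that $|Q'b|\le C_2\sqrt{k/n}$ for every $b$ among the
$c_i$, the $\bar q_j$ and $w$. By (F2) and $k\ge\log n$, we can choose $C_2$ so
that $P(\mathcal G^c)\le e^{-3k}$. The event $\|W-\sqrt nI\|\le C_3$ is
independent of $Q$ and has probability at least $1/2$ for $C_3$ large. On both
events, every such $b$ satisfies
\[
|b'g_j-\sqrt n\,b'q_j|\le\delta':=C_2C_3\sqrt{k/n}.
\]
Note that $\delta'/\omega\le C\eps\sqrt k$. If $Q$ is also admissible, then
$\tilde G=G+\delta'\Delta$ satisfies
\[
\tilde G\in\K,\qquad\tr(\delta'\Delta'\tilde G)\le C\eps k,\qquad
|w'\tilde g_j-\sqrt n\,w'q_j|\le C_4\eps\sqrt k .
\]
The density of $\tilde G$ relative to $\gamma$ is at most
$\exp\tr(\delta'\Delta'\tilde G)$. So for $x\ge2C_4\eps\sqrt k$, (F2) gives
\[
P\big(Q\text{ admissible},\ |\sqrt n\,w'q_j-w'z_j|>x\big)\le
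e^{-3k}+4e^{C\eps k-x^2/8}\gamma(\K).
\]
Dropping the condition involving $w$ gives
$\alpha\le e^{-3k}+2e^{C\eps k}\gamma(\K)$. Combine these with \eqref{e:low} and
$\gamma(\K)\ge e^{-k}$. For $x<2C_4\eps\sqrt k$ the claimed tail bound is
trivial.
\end{proof}

For $x\in\R^r$ define $D_j(x)^2=\sum_{i\in I_j}(\lambda_i'x)_-^2$.

\begin{lemma}\label{l:ray}
Under Assumption~\ref{a:factor}, for large $n$ and all $x\in\R^r$,
\[
\dist(x,\R_+e_j)\le C\Big\{\frac{D_j(x)+|x|}{\sqrt n}
+\Big(\frac{|x|D_j(x)^2}{n}\Big)^{1/3}\Big\}.
\]
In particular, every admissible $Q$ satisfies
\begin{equation}\label{e:ray}
\dist(x^j,\R_+e_j)\le C(n^{-1/2}+|y^j|^{2/3}n^{-1/3}).
\end{equation}
\end{lemma}
\begin{proof}
Write $x=x_je_j+w$. Put $s=\min\{1,c_0|w|/(2x_j)\}$ if $x_j>0$, and $s=1$
otherwise. If $s<n^{-1/2}$, then $|w|\le C|x|/\sqrt n$. Otherwise Condition 4
gives $c_0ns$ restrictions with $\lambda_i'x\le-c_0|w|/2$, so
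$D_j(x)^2\ge cns|w|^2$. In each case $|w|$ obeys the stated bound.

By Conditions 3 and 4, at least $c_0n/2$ restrictions in $I_j$ have
$\mu_i\ge s_0:=c_0/(4C_0)$. If $x_j<0$, these have
$\lambda_i'x\le-s_0|x_j|+|w|$, so $s_0|x_j|\le|w|+CD_j(x)/\sqrt n$. This proves
the first claim. Admissibility gives $(\lambda_i'x^j)_-\le|\xi_i'y^j|$, so
$D_j(x^j)\le C_0|y^j|$, and \eqref{e:ray} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:factor}]
(a) One inclusion is \eqref{e:ray}. For the other, apply Lemma~\ref{l:slab} with
$N=n-r$, $b_{ij}=\xi_i$ and $x_i=C_1\mu_i/4$. By \eqref{e:sum}, its hypothesis
holds for a large constant $C_1$. So some $U$ has
$|\xi_i'U_j|\le C_1\mu_i/\sqrt n$ for all $j$ and $i\in I_j$. The columns
$q_j=(t_je_j;\sqrt{1-t_j^2}\,U_j)$ are then orthonormal and admissible for all
$t_j\in[C_1/\sqrt n,1]$.

(b) Theorem~\ref{t:collapse} and \eqref{e:sum} with $t=n^{1/3}$ give
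$\alpha\ge\exp(-C_*n^{2/3})$ for some $C_*$. Call an event \emph{negligible} if
its intersection with admissibility has prior probability at most
$\exp(-(C_*+1)n^{2/3})$. Its posterior probability is then at most
$\exp(-n^{2/3})$. Fix $j$ and multiply $q_j$ by an independent $\chi_n$
variable. Under the prior this gives a standard Gaussian vector
$g=(\zeta;\psi)$. We list four negligible events.

The first two are $|g|/\sqrt n\notin[1/2,2]$ and $|\zeta|>C_1n^{1/3}$, for $C_1$
large.

The third is $D_j(\zeta)>C_2n^{1/3}$, for $C_2$ large. To see this, condition on
$\zeta$ and put $d_i=(\lambda_i'\zeta)_-/D_j(\zeta)$. Admissibility implies
$\sum_{i\in I_j}d_i\xi_i'\psi\ge D_j(\zeta)$. The left side is centered Gaussian
with variance at most $C_0^2$.

The fourth is $\zeta_j\le c_1n^{1/3}$, for $c_1$ small. Condition on such a
$\zeta$, and apply Condition 4 with $s=1/(c_1n^{1/3})$ and
$w=\zeta-\zeta_je_j$. This gives a set $J$ of at least $c_0n^{2/3}/c_1$
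restrictions with $\lambda_i'\zeta\le1$ and $|\xi_i|\ge c_0$. Admissibility
forces
\[
F(\psi):=\sum_{i\in J}(\xi_i'\psi+1)_-=0 .
\]
But $\E F\ge c|J|$, and $F$ is $C_0\sqrt{|J|}$-Lipschitz. By (F2),
$P(F=0)\le e^{-c|J|}$ with $c$ independent of $c_1$. This is negligible for
small $c_1$. It also shows that
\[
\alpha\le P(\zeta_j>c_1n^{1/3})+\exp(-n^{2/3})\le\exp(-cn^{2/3}).
\]

Outside the four events, Lemma~\ref{l:ray} gives $|\zeta-\zeta_je_j|\le C$.
Hence $\rho_j=\zeta_j/|g|$ has exact order $n^{-1/6}$, and
$|x^j-\rho_je_j|\le C/\sqrt n$. By Condition 1,
\[
|f_{j,h}-\rho_jf^\circ_{j,h}|
=|\Psi_h\Lambda(x^j-\rho_je_j)+\Psi_h\Xi y^j|\le C .
\]
Divide by $\rho_j\sqrt n$.

(c) Fix $j$ and let $\tilde\beta_i=\operatorname{sign}(\beta_{ij})\beta_i$. Then
$\lambda_i=\tilde\beta_i/(|\beta_i|^2+\sigma^2)^{1/2}$, and the $\xi_i$,
$i\in I_j$, lie on distinct coordinate axes.

We first verify Assumption~\ref{a:factor}. Conditions 1 and 2 follow from the
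law of large numbers and $|\xi_i|\le1$. Since $P(\mu_i\le s)\le Cs$, Condition 3
follows from Chernoff's bound over dyadic $s$. For Condition 4, take a finite
$1/6$-net of the unit sphere in $\{w_j=0\}$. For each $w$ in the net, the event
\[
|\beta_{ij}|\le\sigma s,\qquad|\beta_i|\le3,\qquad\tilde\beta_i'w\le-1
\]
has probability at least $cs$. Apply Chernoff's bound over the net and dyadic
$s$. (If $r=1$, omit the last inequality.)

Next, consider the vector with first block $n^{1/3}e_j$ and remaining entries
$\operatorname{sign}(\beta_{ij})1\{|\beta_{ij}|\le n^{-1/3}\}$. With probability
tending to one, it has norm $O(n^{1/3})$ and inner product at least
$c/\sqrt{\log n}$ with every $c_i$, $i\in I_j$. So Theorem~\ref{t:decouple}
applies with $\eps\le Cn^{-1/6}\log n$ and $\eps k=o(n^{2/3})$. It gives
$\sqrt n\rho_j=e_j'z_j+o_P(n^{1/3})$.

Under $\gamma$ conditioned on $\K_j$, the first block $\zeta$ has density
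proportional to $e^{-V}$, where
\[
V(\zeta)=|\zeta|^2/2-\sum_{i>r}\log\Phi(\tilde\beta_i'\zeta/\sigma).
\]
Let $\zeta^*$ minimize $V$. Strong convexity and integration by parts give
$\E|\zeta-\zeta^*|^2\le\E\nabla V(\zeta)'(\zeta-\zeta^*)=r$. So it suffices to
locate $\zeta^*$. For fixed $t>0$ and $w$ with $w_j=0$, in probability,
\[
n^{-2/3}V(tn^{1/3}e_j+w)\to\frac{t^2}2+\frac{H(w)}t,\qquad
H(w)=-\sigma\sqrt{\frac2\pi}\int_0^\infty
\E\log\Phi\Big(x+\frac{|w|Z}\sigma\Big)dx .
\]
Indeed, the mean converges by the substitution $x=tn^{1/3}|\beta_{ij}|/\sigma$
and dominated convergence. The same substitution shows that the variance is
$O(n^{-2/3})$. Since $-\log\Phi$ is strictly convex, $H(w)>H(0)$ for $w\ne0$.
The limit therefore has the unique minimizer $(t,w)=(H(0)^{1/3},0)$. Convex
functions that converge pointwise in probability converge uniformly on compact
sets (Pollard, 1991), so $n^{-1/3}\zeta_j^*\to H(0)^{1/3}$.
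\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fix}]
(a) Let $Q$ be admissible, and write $x^j=te_j+d$ with $t=\max(\rho_j,0)$. By
\eqref{e:ray} and Young's inequality, for any $c_1>0$,
$|d|\le c_1|y^j|^2+C(c_1)n^{-1/2}$. Also $t\le1-|y^j|^2/2$. For small $c_1$,
Condition 1 then gives
\[
|Lq_j|\le t|\Lambda e_j|+C_0\sqrt n|d|+C_0\le|\Lambda e_j|-c\sqrt n|y^j|^2+C.
\]
Since $|\Lambda e_j|$ has exact order $\sqrt n$, it follows that
\[
|Lq_j|^2\le|\Lambda e_j|^2-cn|y^j|^2+C\sqrt n .
\]
Let $s=\min(\mu_*,1/n)$. Every $Q$ with $|Q-Q^\circ|\le s$ is admissible and has
$|Lq_j|^2\ge|\Lambda e_j|^2-C$. The set $\V_{n,m}$ is covered by at most
$(1+2\sqrt m/s)^{nm}$ balls of radius $s$ centered in it, all of equal uniform
measure. So this ball has measure at least $e^{-Cn\log n}$. The posterior
probability that $\max_j|y^j|^2>C_1n^{-1/2}$ is therefore at most
\[
\exp\{(C-cC_1)\,n\log n\}\le e^{-n}
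\]
for $C_1$ large. Outside that event, $|d|\le Cn^{-1/2}$ and
$t\ge1-|y^j|^2-|d|$. Hence $|x^j-e_j|\le Cn^{-1/2}$, and Condition 1 gives
$|f_{j,h}-f^\circ_{j,h}|\le C$.

(b) Suppose $|a|\le Cn^{-1/2}$ and write $L'a=(x;y)$. Then $|x|\le C$ and
$|y|\le Cn^{-1/2}$. Using $\eta\ge1/n$,
\begin{equation}\label{e:err}
|\hat\Gamma_ja-(\lambda_i'x)_{i\in I_j}|\le C_0|y|+n\eta|a|\le C\sqrt n\,\eta .
\end{equation}
The vector $a^\dagger=\Lambda(\Lambda'\Lambda)^{-1}e_j$ has norm at most
$Cn^{-1/2}$ and gives $x=e_j$. So
$\mathbf 1'\hat\Gamma_ja^\dagger=\sum_{i\in I_j}\mu_i+O(n\eta)\ge cn$. A bounded
positive multiple of $a^\dagger$ is thus feasible, and by \eqref{e:err} its
objective value is $O(1)$.

Consequently $|\hat a|\le Cn^{-1/2}$ and
$|(\hat\Gamma_j\hat a)_-|\le C\sqrt n\,\eta$. Write $L'\hat a=(x;y)$. By
\eqref{e:err}, $D_j(x)\le C\sqrt n\,\eta$, and the linear constraint forces
$|x|\ge c$. Lemma~\ref{l:ray} gives
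$\dist(x,\R_+e_j)\le C(n^{-1/2}+\eta^{2/3})$. Finally, $|y|\le Cn^{-1/2}$ and
$\hat a'\hat\Sigma\hat a=|L'\hat a|^2+O(\eta)$, so normalizing proves the claim.
\end{proof}

\section*{References}
{\small\parindent=0pt\parskip=2pt

Amir-Ahmadi, P., and T. Drautzburg (2021): ``Identification and Inference with
Ranking Restrictions,'' \emph{Quantitative Economics}, 12.

Amir-Ahmadi, P., and H. Uhlig (2015): ``Sign Restrictions in Bayesian FaVARs
with an Application to Monetary Policy Shocks,'' NBER Working Paper 21738.

Arias, J., J. Rubio-Ram\'irez, D. Rudolf, and M. Shin (2026): ``Large SVARs,''
arXiv:2505.23542.

Arias, J., J. Rubio-Ram\'irez, and D. Waggoner (2025): ``Uniform Priors for
Impulse Responses,'' \emph{Econometrica}, 93.

Ba\'nbura, M., D. Giannone, and L. Reichlin (2010): ``Large Bayesian Vector Auto
Regressions,'' \emph{Journal of Applied Econometrics}, 25.

Baumeister, C., and J. Hamilton (2015): ``Sign Restrictions, Structural Vector
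Autoregressions, and Useful Prior Information,'' \emph{Econometrica}, 83.

Canova, F., and G. De Nicol\'o (2002): ``Monetary Disturbances Matter for
Business Fluctuations in the G-7,'' \emph{Journal of Monetary Economics}, 49.

Canova, F., and M. Paustian (2011): ``Business Cycle Measurement with Some
Theory,'' \emph{Journal of Monetary Economics}, 58.

Chamberlain, G., and M. Rothschild (1983): ``Arbitrage, Factor Structure, and
Mean-Variance Analysis on Large Asset Markets,'' \emph{Econometrica}, 51.

Chan, J., E. Eisenstat, and X. Yu (2022): ``Large Bayesian VARs with Factor
Stochastic Volatility: Identification, Order Invariance and Structural
Analysis,'' arXiv:2207.03988.

Chan, J., C. Matthes, and X. Yu (2025): ``Large Structural VARs with Multiple
Sign and Ranking Restrictions,'' arXiv:2503.20668.

Davidson, K., and S. Szarek (2001): ``Local Operator Theory, Random Matrices and
Banach Spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, Vol.~1.

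Eaton, M. (1989): \emph{Group Invariance Applications in Statistics}, IMS.

Faust, J. (1998): ``The Robustness of Identified VAR Conclusions about Money,''
\emph{Carnegie-Rochester Conference Series on Public Policy}, 49.

Giacomini, R., and T. Kitagawa (2021): ``Robust Bayesian Inference for
Set-Identified Models,'' \emph{Econometrica}, 89.

Inoue, A., and L. Kilian (2024): ``When Is the Use of Gaussian-inverse
Wishart-Haar Priors Appropriate?'' Dallas Fed Working Paper 2404.

Korobilis, D. (2022): ``A New Algorithm for Structural Restrictions in Bayesian
Vector Autoregressions,'' \emph{European Economic Review}, 148.

Kuelbs, J., W. Li, and W. Linde (1994): ``The Gaussian Measure of Shifted
Balls,'' \emph{Probability Theory and Related Fields}, 98.

Lanne, M., J. Luoto, and A. Rybarczyk (2026): ``Inference in Tightly Identified
and Large-Scale Sign-Restricted SVARs,'' arXiv:2604.22445.

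Ledoux, M. (2001): \emph{The Concentration of Measure Phenomenon}, AMS.

Muirhead, R. (1982): \emph{Aspects of Multivariate Statistical Theory}, Wiley.

Pollard, D. (1991): ``Asymptotics for Least Absolute Deviation Regression
Estimators,'' \emph{Econometric Theory}, 7.

Read, M., and D. Zhu (2026): ``Fast Posterior Sampling in Tightly Identified
SVARs Using `Soft' Sign Restrictions,'' arXiv:2603.27088.

Rubio-Ram\'irez, J., D. Waggoner, and T. Zha (2010): ``Structural Vector
Autoregressions: Theory of Identification and Algorithms for Inference,''
\emph{Review of Economic Studies}, 77.

\v Sid\'ak, Z. (1967): ``Rectangular Confidence Regions for the Means of
Multivariate Normal Distributions,'' \emph{Journal of the American Statistical
Association}, 62.

Stock, J., and M. Watson (2018): ``Identification and Estimation of Dynamic
Causal Effects in Macroeconomics Using External Instruments,'' \emph{Economic
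Journal}, 128.

Uhlig, H. (2004): ``Do Technology Shocks Lead to a Fall in Total Hours Worked?''
\emph{Journal of the European Economic Association}, 2.

Uhlig, H. (2005): ``What Are the Effects of Monetary Policy on Output? Results
from an Agnostic Identification Procedure,'' \emph{Journal of Monetary
Economics}, 52.

Volpicella, A. (2022): ``SVARs Identification through Bounds on the Forecast
Error Variance,'' \emph{Journal of Business and Economic Statistics}, 40.

Wolf, C. (2020): ``SVAR (Mis)Identification and the Real Effects of Monetary
Policy Shocks,'' \emph{American Economic Journal: Macroeconomics}, 12.
\par}
\end{document}
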